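\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[left=2.2cm,right=2.2cm,top=2cm,bottom=2.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Psp}{\mathscr{P}}
\newcommand{\Tan}{\mathbf{Tan}}
\newcommand{\Sol}{\mathbf{Sol}}
\newcommand{\Opt}{\mathbf{Opt}}
\DeclareMathOperator{\graph}{Graph}
\DeclareMathOperator{\vspan}{span}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\newcommand{\DC}[1]{\ensuremath{\mathrm{DC}_{#1}}}
\newcommand{\sDC}[1]{\ensuremath{\sigma\text{-}\mathrm{DC}_{#1}}}
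\newcommand{\Zaj}{Zaj\'{\i}\v{c}ek}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1.}\quad}

\title{Centred tangent cones in the Wasserstein space\\ through a single convex function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}\small\begin{minipage}{0.9\textwidth}
\begin{center}\textbf{Abstract}\end{center}\vspace*{-7pt}
A theorem of Aussedat decomposes any $\mu\in\Psp_2(\R^d)$ into parts carried by
difference-of-convex surfaces of dimensions $0,\dots,d$, and identifies the centred
elements of the geometric tangent cone at $\mu$ with the centred fields normal to these
surfaces. We give a short proof. It rests on one convex function, chosen so that its
subdifferential has the largest possible dimension $\mu$-almost everywhere. The
decomposition, the normal spaces and the optimal plans approximating a normal field are
all given by explicit formulas in terms of this function.
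\end{minipage}\end{center}

\section*{Introduction}

Lott \cite{Lot17} computed the tangent cone of the Wasserstein space at a measure that is
absolutely continuous on a smooth submanifold: mass can be split in the normal directions,
and only in those. Gigli \cite{Gig11} had earlier characterized the measures from which no
optimal plan splits mass, as those that vanish on hypersurfaces given by differences of
convex functions. Aussedat \cite{Aus25} described the centred part $\Tan^0_\mu$ of the
tangent cone at an arbitrary measure $\mu$. The aim of this note is to give a simpler proof
of that description.

\medskip

In the statement, a \DC{k} set is a graph over $k$ of the coordinates, whose other
coordinates are differences of convex functions. A \sDC{k} set is a subset of a countable
union of such graphs. Full definitions are in Section~\ref{sec:prelim}. Here and below, the
$\mu^k$ are probability measures, and indices with $m_k=0$ are disregarded.

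\begin{theorem*}[Aussedat]
Let $\mu\in\Psp_2(\R^d)$.
\begin{enumerate}[label=\textup{\roman*)}]
\item There is exactly one way to write $\mu=\sum_{k=0}^d m_k\mu^k$ so that each $m_k\mu^k$
is concentrated on a \sDC{k} set $A_k$ and vanishes on all \DC{k-1} sets. The summands are
mutually singular.
\item For any choice of $A_k$ and of its covering by \DC{k} sets, $A_k$ has a normal space
of dimension $d-k$ at $\mu^k$-almost every point. A centred measure field over $\mu^k$
belongs to $\Tan^0_{\mu^k}$ if and only if it is concentrated on these normal spaces.
\item One has $\Tan^0_\mu=\big\{\sum_{k=0}^d m_k\xi^k \ \big|\ \xi^k\in\Tan^0_{\mu^k}\big\}$.
\end{enumerate}
\end{theorem*}

The proof runs as follows. For a convex function $\varphi$, let $V_\varphi(x)$ be the vector
space parallel to the affine hull of $\partial\varphi(x)$. Adding convex functions can only
enlarge these spaces. Hence some convex function $\Phi$ satisfies $V_\varphi\subset V_\Phi$
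$\mu$-almost everywhere, for each $\varphi$. We show that $m_k\mu^k$ is the restriction of
$\mu$ to $\{\dim V_\Phi=d-k\}$, that $V_\Phi$ is the normal space, and that $\Tan^0_\mu$
consists of the centred fields with values in $V_\Phi$. Only one step calls for a
construction, namely the approximation of such a field by rescaled optimal plans. For this
we subtract from $\Phi$ its Gaussian smoothing. This translates each $\partial\Phi(x)$ and,
in the limit, brings the origin into its relative interior. Dilations of the translated set
then fill $V_\Phi(x)$.

\medskip

For example, let $\mu$ be a measure in the plane made of an atom at a point $a$, a diffuse
part on the axis $\{x_2=0\}$ and an absolutely continuous part. One can take
$\Phi(x)=\frac12(|x-a|+|x_2|)$. Then $V_\Phi$ is the whole plane at $a$, the vertical line
on the rest of the axis, and $\{0\}$ elsewhere.

\medskip

The only earlier proof that we know of is the original one. It first represents every closed,
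horizontally convex cone of centred fields by a field of subspaces, using metric projections
and a biorthogonality theorem. It then localizes the tangent cone by extending optimal plans
and passing through the orthogonal cone. Finally, it identifies the subspaces through an
exhaustion argument and a study of compositions and intersections of \DC{k} sets. None of
these steps is needed here, nor is the horizontal convexity of the tangent cone. From optimal
transport we use only the Knott--Smith criterion, and the part of \Zaj's theorem that we need
is proved in a few lines. We recover in full the three statements that make up the main
theorem of \cite{Aus25} (Theorems~3.10 and~4.10 and Proposition~4.12 there), including their
assertions on solenoidal fields and the max--min formula. The further results of that paper,
such as those on abstract cones and on Preiss tangent measures, are not addressed.

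\medskip

Several ingredients are borrowed. Maximizing the integral of a dimension is the device used
by Alberti and Marchese \cite[Section~2]{AM16} for the decomposability bundle.
Lemma~\ref{res:zaj} is due to \Zaj{} \cite{Zaj79}, and we prove it by the partial
minimization argument presented for hypersurfaces in \cite{Haj22}. The test functions of
Lemma~\ref{res:normal} also go back to \Zaj{} and appear in \cite[Lemma~4.3]{Aus25}. Sums of
two convex functions serve in \cite[Lemma~4.6]{Aus25} to detect transverse crossings.
Lemma~\ref{res:steiner} combines the usual gradient formula for Gaussian smoothing
\cite{NS17} with a classical property of the Steiner point \cite[Section~5.4]{Sch14}. Our
contribution is to base the whole argument on the maximal function $\Phi$, and to build the
optimal plans directly from it.

\medskip

After the notation of Section~\ref{sec:prelim}, we construct and smooth $\Phi$ in
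Section~\ref{sec:max}. Section~\ref{sec:tan} describes the centred cones in terms of $\Phi$.
Section~\ref{sec:decomp} relates $\Phi$ to \DC{k} sets and concludes.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Measure fields.}
Let $\Psp_2(\R^d)$ be the set of Borel probability measures with finite second moment, and
let $\mu\in\Psp_2(\R^d)$. A \emph{measure field} over $\mu$ is a measure
$\xi(dx,dv)\in\Psp_2(\R^d\times\R^d)$ with first marginal $\mu$. We write $(\xi_x)_x$ for its
disintegration and $b_\xi(x)\coloneqq\int v\,d\xi_x(v)$ for its barycenter. The field is
\emph{centred} if $b_\xi=0$ $\mu$-almost everywhere. For two fields $\xi,\eta$, let
$\Gamma_\mu(\xi,\eta)$ be the set of probability measures $\alpha(dx,dv,dw)$ whose $(x,v)$
and $(x,w)$ marginals are $\xi$ and $\eta$. As in \cite{Gig08}, set
\[
W_\mu^2(\xi,\eta)\coloneqq\inf_{\alpha\in\Gamma_\mu(\xi,\eta)}\int|v-w|^2\,d\alpha,
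\qquad
\ps{\xi}{\eta}_\mu\coloneqq\sup_{\alpha\in\Gamma_\mu(\xi,\eta)}\int\ps{v}{w}\,d\alpha .
\]

\paragraph{Tangent and solenoidal cones.}
Let $\Opt_\mu$ be the set of fields $\eta$ such that, for some $\tau>0$, the image of $\eta$
by $(x,v)\mapsto(x,x+\tau v)$ is optimal between its marginals for the quadratic cost. The
\emph{geometric tangent cone} $\Tan_\mu$ is the $W_\mu$-closure of $\Opt_\mu$. The
\emph{solenoidal cone} $\Sol_\mu$ consists of the fields $\zeta$ with
$\ps{\xi}{\zeta}_\mu=0$ for all $\xi\in\Tan_\mu$. Their subsets of centred fields are denoted
$\Tan^0_\mu$ and $\Sol^0_\mu$.

The Knott--Smith criterion \cite[Theorem~2.12]{Vil03} states that a plan between two measures
of $\Psp_2(\R^d)$ is optimal if and only if it is concentrated on the graph of the
subdifferential of a proper, lower semicontinuous (lsc), convex function. Thus
$\eta\in\Opt_\mu$ if and only if there are $\tau>0$ and such a function $\varphi$ with
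\begin{equation}\label{eq:KS}
x+\tau v\in\partial\varphi(x)\qquad\text{for $\eta$-almost every }(x,v).
\end{equation}

\paragraph{Convex functions.}
For a proper lsc convex function $\varphi:\R^d\to\R\cup\{+\infty\}$, define
\[
V_\varphi(x)\coloneqq\vspan\{p-q \mid p,q\in\partial\varphi(x)\},
\]
with $\vspan\emptyset=\{0\}$. Now let $\varphi$ be real-valued. We use the following standard
facts \cite[Theorems~23.4, 24.4 and~25.1]{Roc70}. The set $\partial\varphi(x)$ is nonempty,
compact and convex, and it is a singleton exactly when $\varphi$ is differentiable at $x$.
The one-sided derivative of $\varphi$ at $x$ in the direction $z$ is
$\max_{p\in\partial\varphi(x)}\ps{p}{z}$. The graph of $\partial\varphi$ is closed.

If $\psi$ is also real-valued and convex, then $\partial(\varphi+\psi)(x)$ contains
$\partial\varphi(x)+\partial\psi(x)$, hence a translate of each of these two sets. Therefore
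\begin{equation}\label{eq:sum}
V_\varphi(x)+V_\psi(x)\subset V_{\varphi+\psi}(x).
\end{equation}

As for measurability, the set $\partial\varphi(x)-\partial\varphi(x)$ is convex and
symmetric, so $V_\varphi(x)$ is the union of its dilates. Hence
$\{(x,v)\mid\dist(v,V_\varphi(x))<r\}$ is a projection of the $\sigma$-compact set
\[
\{(x,v,t,p,q)\mid t\geqslant0,\ p,q\in\partial\varphi(x),\ |v-t(p-q)|<r\},
\]
and $\dist(v,V_\varphi(x))$ is a Borel function of $(x,v)$. Consequently
$\graph V_\varphi\coloneqq\{(x,v)\mid v\in V_\varphi(x)\}$ is Borel. By polarization, the
orthogonal projection onto $V_\varphi(x)^\perp$ is Borel in $x$. Taking its trace, so is
$\dim V_\varphi(x)$.

\paragraph{\DC{k} sets and their normal spaces.}
A set $S$ is \DC{k} if, after a permutation of the coordinates,
\begin{equation}\label{eq:DC}
S=\big\{(y,z)\in\R^k\times\R^{d-k}\ \big|\ z_j=g_j(y)-h_j(y)\text{ for }1\leqslant j\leqslant d-k\big\}
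\end{equation}
with $g_j,h_j:\R^k\to\R$ convex. Thus \DC{0} sets are points and $\R^d$ is the only \DC{d}
set. By convention, the only \DC{-1} set is the empty set. Let $(e_j)_j$ be the canonical
basis of $\R^{d-k}$. If all $g_j$ and $h_j$ are differentiable at $y$, we say that $S$ has at
$(y,z)\in S$ the \emph{normal space}
\[
\vspan\big\{(\nabla h_j(y)-\nabla g_j(y),\,e_j)\ \big|\ 1\leqslant j\leqslant d-k\big\}.
\]
This is the orthogonal complement of the tangent plane of the graph. A \sDC{k} set $A$,
covered by sets $S_n$ given in the form \eqref{eq:DC}, has the normal space $L$ at $x\in A$
if \emph{every} $S_n$ containing $x$ has the normal space $L$ at $x$. This is the notion of
\cite[Definition~4.5]{Aus25}.

\section{Maximal convex functions}\label{sec:max}

\subsection{Existence}

\begin{definition}\label{def:max}
A $1$-Lipschitz convex function $\Phi:\R^d\to\R$ is \emph{maximal} for $\mu$ if, for each
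proper lsc convex function $\varphi$, one has $V_\varphi(x)\subset V_\Phi(x)$ for
$\mu$-almost every $x$.
\end{definition}

The definition involves $\mu$ only through its null sets. In particular, a function that is
maximal for $\mu$ is maximal for every $\nu\ll\mu$.

\begin{prop}\label{res:max}
Every $\mu\in\Psp_2(\R^d)$ admits a maximal function.
\end{prop}

\begin{proof}
Let $\mathcal C$ be the set of real-valued Lipschitz convex functions. For
$\varphi\in\mathcal C$, put $I(\varphi)\coloneqq\int\dim V_\varphi\,d\mu\leqslant d$, and let
$(\varphi_n)_{n\geqslant1}$ be a maximizing sequence for $I$. Positive factors and additive
constants do not change $V_\varphi$, so we may take $\varphi_n$ $1$-Lipschitz with
$\varphi_n(0)=0$. The function
\[
\Phi\coloneqq\sum_{n\geqslant1}2^{-n}\varphi_n
\]
is convex and $1$-Lipschitz. As $\Phi-2^{-n}\varphi_n$ is convex, \eqref{eq:sum} gives
$V_{\varphi_n}\subset V_\Phi$ for every $n$, so $\Phi$ maximizes $I$. For
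$\varphi\in\mathcal C$, we have $V_\Phi+V_\varphi\subset V_{\Phi+\varphi}$ everywhere and
$I(\Phi+\varphi)\leqslant I(\Phi)$. This forces $V_{\Phi+\varphi}=V_\Phi$, hence
$V_\varphi\subset V_\Phi$, $\mu$-almost everywhere.

Let now $\varphi$ be proper, lsc and convex, and let $\psi_n$ be the supremum of its affine
minorants with slope of norm at most $n$. For large $n$ there is such a minorant, and then
$\psi_n\in\mathcal C$. If $p\in\partial\varphi(x)$ and $|p|\leqslant n$, then
$\varphi(x)+\ps{p}{\cdot-x}\leqslant\psi_n\leqslant\varphi$ with equalities at $x$, so
$p\in\partial\psi_n(x)$. Hence each $V_\varphi(x)$ is contained in some $V_{\psi_n}(x)$, and
we conclude by applying the first part to the countably many $\psi_n$.
\end{proof}

\subsection{Smoothing}

Let $\gamma$ be the standard Gaussian measure on $\R^d$. The limit $s(x)$ in the next lemma
is the Steiner point of $\partial\Phi(x)$.

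\begin{lem}\label{res:steiner}
Let $\Phi$ be convex and $1$-Lipschitz, and set
$\Phi_\delta(x)\coloneqq\int\Phi(x+\delta z)\,d\gamma(z)$ for $\delta>0$. Then
$\nabla\Phi_\delta$ is Lipschitz and bounded by $1$. For every $x$, the vector
$\nabla\Phi_\delta(x)$ converges as $\delta\searrow0$ to a point $s(x)$ of the relative
interior of $\partial\Phi(x)$.
\end{lem}

\begin{proof}
The function $\Phi_\delta$ is smooth and $1$-Lipschitz. Differentiating the Gaussian kernel
and using $\int z\,d\gamma=0$,
\[
\nabla\Phi_\delta(x)=\frac1\delta\int\Phi(x+\delta z)\,z\,d\gamma(z)
=\int\frac{\Phi(x+\delta z)-\Phi(x)}{\delta}\,z\,d\gamma(z).
\]
The first expression is Lipschitz in $x$. By dominated convergence, the second tends to
\[
s(x)\coloneqq\int\sigma(z)\,z\,d\gamma(z),
\qquad\text{where }\sigma(z)\coloneqq\max_{p\in\partial\Phi(x)}\ps{p}{z}.
\]
By \cite[Theorem~13.1]{Roc70}, $s(x)$ is in the relative interior of $\partial\Phi(x)$ if and
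only if $\ps{s(x)}{u}\leqslant\sigma(u)$ for every unit vector $u$, with strict inequality
whenever $\sigma(u)+\sigma(-u)>0$. Fix $u$, and let $Rz\coloneqq z-2\ps{z}{u}u$. On the
half-space $H\coloneqq\{z\mid\ps{z}{u}>0\}$, the sublinearity of $\sigma$ gives
\begin{equation}\label{eq:sublin}
\sigma(z)-\sigma(Rz)\leqslant2\ps{z}{u}\,\sigma(u).
\end{equation}
Since the reflection $R$ preserves $\gamma$,
\[
\ps{s(x)}{u}=\int_H\big(\sigma(z)-\sigma(Rz)\big)\ps{z}{u}\,d\gamma
\leqslant2\sigma(u)\int_H\ps{z}{u}^2\,d\gamma=\sigma(u).
\]
If $\sigma(u)+\sigma(-u)>0$, then \eqref{eq:sublin} is strict at $z=u$, hence near $u$, and
the last inequality is strict as well.
\end{proof}

\section{Tangent and solenoidal measure fields}\label{sec:tan}

From now on, $\Phi$ is any maximal function for $\mu$. We write $N(x)\coloneqq V_\Phi(x)$,
and $P_x$ for the orthogonal projection onto $N(x)^\perp$.

\begin{prop}\label{res:tan}
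Let $\xi$ be a measure field over $\mu$.
\begin{enumerate}[label=\textup{\alph*)}]
\item If $\xi$ is concentrated on $\graph N$, then $\xi\in\Tan_\mu$.
\item If $\xi\in\Tan_\mu$, then $v-b_\xi(x)\in N(x)$ for $\xi$-almost every $(x,v)$.
\end{enumerate}
In particular, $\Tan^0_\mu$ is the set of centred fields concentrated on $\graph N$.
\end{prop}

\begin{proof}
a) Let $\Phi_\delta$ and $s$ be as in Lemma~\ref{res:steiner}. The map $s$ is Borel, as a
pointwise limit of continuous maps. For $t,\delta>0$, define
\[
U_t\coloneqq\{(x,v)\mid s(x)+v/t\in\partial\Phi(x)\},
\qquad
w(x,v)\coloneqq v\,\mathbf 1_{U_t}(x,v)+t\big(s(x)-\nabla\Phi_\delta(x)\big).
\]
Let $\eta$ be the image of $\xi$ by $(x,v)\mapsto(x,w(x,v))$. It is a measure field over
$\mu$, since $|w|\leqslant|v|+2t$. Whether or not $(x,v)\in U_t$, we have
$\nabla\Phi_\delta(x)+w/t\in\partial\Phi(x)$. Let $L>0$ be a Lipschitz constant of
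$\nabla\Phi_\delta$. Then
\[
\varphi\coloneqq\Big(\frac{|\cdot|^2}{2}-\frac{\Phi_\delta}{L}\Big)+\frac{\Phi}{L}
\]
is a sum of two convex functions, and
\[
x+\frac{w}{tL}
=\Big(x-\frac{\nabla\Phi_\delta(x)}{L}\Big)+\frac{\nabla\Phi_\delta(x)+w/t}{L}
\in\partial\varphi(x).
\]
By \eqref{eq:KS}, $\eta\in\Opt_\mu$. Coupling $v$ with $w(x,v)$ gives
\[
W_\mu(\xi,\eta)\leqslant
\Big(\int_{U_t^c}|v|^2\,d\xi\Big)^{1/2}+t\,\|s-\nabla\Phi_\delta\|_{L^2_\mu}.
\]
As $s(x)$ is in the relative interior of $\partial\Phi(x)$, each point of $\graph N$ belongs
to $U_t$ for all large $t$. By dominated convergence, the first term tends to $0$ as
$t\to\infty$, and for fixed $t$ the second tends to $0$ as $\delta\searrow0$. Hence
$\xi\in\Tan_\mu$.

\medskip
b) Let $\eta\in\Opt_\mu$, with $\tau$ and $\varphi$ as in \eqref{eq:KS}. For $\mu$-almost
every $x$, the measure $\eta_x$ is concentrated on $(\partial\varphi(x)-x)/\tau$, and $P_x$
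is constant on this set because $V_\varphi(x)\subset N(x)$. So $P_xw=P_xb_\eta(x)$ for
$\eta$-almost every $(x,w)$. In each fiber, the mean minimizes the quadratic deviation.
Therefore, for any $\alpha\in\Gamma_\mu(\xi,\eta)$,
\[
\int|P_x(v-b_\xi(x))|^2\,d\xi
\leqslant\int|P_x(v-b_\eta(x))|^2\,d\xi
=\int|P_x(v-w)|^2\,d\alpha
\leqslant\int|v-w|^2\,d\alpha .
\]
If $\xi\in\Tan_\mu$, the infimum of the right-hand side over $\eta$ and $\alpha$ is $0$.
\end{proof}

The solenoidal cone plays no role in the proof of the main theorem, but its description
follows at once.

\begin{cor}\label{res:sol}
$\Sol^0_\mu$ is the set of centred fields concentrated on $\graph N^\perp$.
\end{cor}

\begin{proof}
Let $\zeta$ be centred and concentrated on $\graph N^\perp$. For $\xi\in\Tan_\mu$ and
$\alpha\in\Gamma_\mu(\xi,\zeta)$, Proposition~\ref{res:tan}\,b) gives
$\int\ps{v}{w}\,d\alpha=\int\ps{b_\xi(x)}{w}\,d\zeta=0$. Thus $\zeta\in\Sol^0_\mu$.
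Conversely, let $\zeta\in\Sol^0_\mu$. Its image $\xi$ by $(x,w)\mapsto(x,w-P_xw)$ is tangent
by Proposition~\ref{res:tan}\,a). Coupling $w-P_xw$ with $w$, we get
$0=\ps{\xi}{\zeta}_\mu\geqslant\int|w-P_xw|^2\,d\zeta$.
\end{proof}

\section{The decomposition and its normal spaces}\label{sec:decomp}

\subsection{Two lemmata on \texorpdfstring{\DC{k}}{DC} sets}

In this subsection, $0\leqslant k\leqslant d$. Both statements are trivial for $k=d$, so the
proofs assume $k<d$.

\begin{lem}[\Zaj]\label{res:zaj}
If $\varphi:\R^d\to\R$ is convex, then $\{x\mid\dim V_\varphi(x)\geqslant d-k\}$ is \sDC{k}.
\end{lem}

\begin{proof}
Let $x$ be in this set. We can select $d-k$ coordinates, and write
$x=(y,z)\in\R^k\times\R^{d-k}$ accordingly, so that $V_\varphi(x)$ projects onto $\R^{d-k}$.
The projection $K$ of the convex set $\partial\varphi(x)$ to $\R^{d-k}$ then has nonempty
interior. So $K$ contains $q,q+re_1,\dots,q+re_{d-k}$ for some $q\in\mathbb Q^{d-k}$ and some
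rational $r>0$. For $a\in\R^{d-k}$, consider
\[
f_a(y')\coloneqq\inf_{z'\in\R^{d-k}}\big[\varphi(y',z')-\ps{a}{z'}\big],\qquad y'\in\R^k.
\]
If $a\in K$, say $(p,a)\in\partial\varphi(x)$, then
$f_a(y')\geqslant\varphi(x)-\ps{a}{z}+\ps{p}{y'-y}$, with equality at $y'=y$. Hence $f_a$ is
real-valued, it is convex as a partial infimum of a convex function, and
$f_a(y)=\varphi(x)-\ps{a}{z}$. Subtracting two such identities,
\[
z_j=\frac{f_q(y)-f_{q+re_j}(y)}{r}\qquad\text{for }1\leqslant j\leqslant d-k.
\]
Thus $x$ lies in a \DC{k} set determined by $q$, $r$ and the selected coordinates. There are
countably many such choices.
\end{proof}

\begin{lem}\label{res:normal}
Let $S$ be a \DC{k} set given by \eqref{eq:DC}. For $\mu$-almost every $x\in S$, one has
$\dim N(x)\geqslant d-k$, and in case of equality $S$ has the normal space $N(x)$ at $x$.
\end{lem}

\begin{proof}
Consider the convex functions $\varphi_j(y,z)\coloneqq\max\{g_j(y),\,h_j(y)+z_j\}$. At a
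point $x=(y,z)$ of $S$, the two entries of the maximum agree. So $\partial\varphi_j(x)$
contains $(p,0)$ and $(q,e_j)$ for all $p\in\partial g_j(y)$ and $q\in\partial h_j(y)$. By
maximality of $\Phi$, for $\mu$-almost every $x\in S$,
\[
(q-p,\,e_j)\in N(x)\qquad\text{for all $j$, all $p\in\partial g_j(y)$ and all $q\in\partial h_j(y)$}.
\]
At such a point, the projection $N(x)\to\R^{d-k}$ is onto, so $\dim N(x)\geqslant d-k$. If
equality holds, this projection is also injective. Then, for each $j$, the difference $q-p$
does not depend on the choice of $p$ and $q$, so $\partial g_j(y)$ and $\partial h_j(y)$ are
singletons. Hence $g_j$ and $h_j$ are differentiable at $y$, and the vectors
$(\nabla h_j(y)-\nabla g_j(y),e_j)$ form a basis of $N(x)$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}
Introduce the Borel sets
\[
F_k\coloneqq\{x\mid\dim N(x)\geqslant d-k\},
\qquad
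E_k\coloneqq F_k\setminus F_{k-1}=\{x\mid\dim N(x)=d-k\}.
\]
Note that $F_{-1}=\emptyset$ and that $E_0,\dots,E_d$ partition $\R^d$. By
Lemmata~\ref{res:zaj} and~\ref{res:normal},
\begin{equation}\label{eq:largest}
F_k\text{ is \sDC{k}, and contains each \sDC{k} set up to a $\mu$-null set.}
\end{equation}

\step{Decomposition}
Let $m_k\mu^k$ be the restriction of $\mu$ to $E_k$, with $m_k=\mu(E_k)$. These measures are
mutually singular and sum to $\mu$. By \eqref{eq:largest}, $m_k\mu^k$ is concentrated on a
\sDC{k} set and vanishes on \DC{k-1} sets. If $\mu=\sum_k\nu_k$ is any decomposition with
these two properties, then \eqref{eq:largest} shows that $\nu_k$ is concentrated on $F_k$ and
vanishes on $F_{k-1}$. So each $\nu_k$ is concentrated on $E_k$, and must be the restriction
of $\mu$ to $E_k$. This proves i).

\step{Normal spaces}
Let $A_k$ be any \sDC{k} set carrying $\mu^k$, covered by \DC{k} sets $S_n$. We have
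$\dim N=d-k$ $\mu^k$-almost everywhere. Applying Lemma~\ref{res:normal} to each $S_n$ and
discarding countably many null sets, we find that $A_k$ has the normal space $N(x)$ at
$\mu^k$-almost every $x$. Since $\mu^k\ll\mu$, the function $\Phi$ is also maximal for
$\mu^k$. By Proposition~\ref{res:tan} applied to $\mu^k$, the cone $\Tan^0_{\mu^k}$ is the
set of centred fields over $\mu^k$ concentrated on $\graph N$. This proves ii).

\step{Splitting}
Restricting to the sets $E_k\times\R^d$, we see that the fields over $\mu$ are exactly the
sums $\xi=\sum_km_k\xi^k$, where $\xi^k$ is a field over $\mu^k$. Moreover, $\xi_x=\xi^k_x$
for $\mu^k$-almost every $x$. So $\xi$ is centred and concentrated on $\graph N$ if and only
if every $\xi^k$ is. By Proposition~\ref{res:tan} for $\mu$ and for the $\mu^k$, this
is iii).
\end{proof}

We end with the two complements included in \cite[Theorems~3.10 and~4.10]{Aus25}.

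\begin{cor}
The cone $\Sol^0_{\mu^k}$ consists of the centred fields over $\mu^k$ concentrated on the
$k$-dimensional tangent planes $N(x)^\perp$ of $A_k$, and
$\Sol^0_\mu=\sum_km_k\Sol^0_{\mu^k}$. Furthermore, for every Borel set $A$,
\[
m_k\mu^k(A)=\max_B\min_C\,\mu(A\cap B\setminus C)=\min_C\max_B\,\mu(A\cap B\setminus C),
\]
where $B$ ranges over the Borel \sDC{k} sets and $C$ over the Borel \sDC{k-1} sets.
\end{cor}

\begin{proof}
For the first assertion, repeat the last two steps above with Corollary~\ref{res:sol} in
place of Proposition~\ref{res:tan}. For the second, \eqref{eq:largest} shows that $B=F_k$ is
a maximizer for every $C$, and that $C=F_{k-1}$ is a minimizer for every $B$. Both
expressions therefore equal $\mu(A\cap E_k)$.
\end{proof}

\end{document}
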